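\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathscr{H}^{n-1}}
\newcommand{\J}{\mathcal{J}_m}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ind}{ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}

\title[Symmetry of stable shapes]{Symmetry of stable shapes in thermal insulation and free discontinuity problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider energies on $\R^n$ made of a gradient term, an arbitrary potential and an arbitrary positive surface term, for scalar or vector valued functions with free discontinuities. We prove that a critical point of Morse index at most $k\le n-2$ is rotationally symmetric about an affine subspace of dimension $k-1$. Only domain variations are used, and no regularity is assumed. In particular, for $n\ge3$ and any law of heat transfer, a shape that is stable under a volume constraint is a ball. In the insulation problem of Bucur, Buttazzo and Nitsch the amount of insulator is a second constraint. For this problem we show that stable shapes are bodies of revolution when $n\ge 4$, and that smooth convex stationary shapes are balls in every dimension.
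\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let a uniformly heated body $\Omega\subset\R^n$ be coated, in the best possible way, with a thin insulating layer of total mass $m>0$. By the work of Bucur-Buttazzo-Nitsch \cite{BBN,BBN1}, its temperature minimizes
\begin{equation}\label{Jm}
\J(u,\Omega)=\frac12\int_\Omega|\nabla u|^2\,dx+\frac1{2m}\Big(\int_{\partial^*\Omega}|u|\,d\Hn\Big)^2-\int_\Omega u\,dx
\end{equation}
over $u\in H^1(\Omega)$. One then optimizes $\Omega$ at fixed volume. Du-Li-Wang \cite{DLW} studied this problem over $M$-uniform domains of finite perimeter. They derived the overdetermined condition for smooth stationary shapes, and proved that the ball is stationary and stable; see also \cite{HLL}. Della Pietra-Nitsch-Scala-Trombetti \cite{DNST} proved that the ball is the global optimum.

The same interaction of bulk and surface energy occurs in
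\begin{equation}\label{law}
\frac12\int_\Omega|\nabla u|^2\,dx-\int_\Omega F(u)\,dx+\int_{\partial\Omega}\theta(u)\,d\Hn .
\end{equation}
Here $\theta$ encodes the law of heat transfer, such as convection or radiation. It also occurs in the free discontinuity models of insulation in \cite{CK,BNNT}. In the cases where these problems have been solved, the global minimizers are radial \cite{BG,BNNT}. This says nothing about local minimizers, and it leaves the following converses to the results of \cite{DLW}.

\begin{problem}\label{P1}
Is every stable shape symmetric? Is it a ball?
\end{problem}
\begin{problem}\label{P2}
Is every stationary shape of $\J$ a ball?
\end{problem}

For the perimeter alone, the answers are the theorems of Barbosa-do Carmo \cite{BdC} and of Alexandrov; see \cite{DM} for sets of finite perimeter. For the Dirichlet torsion problem there is Serrin's theorem \cite{Se}.

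\subsection{Known symmetry methods}
When both energies are present, $u$ is not constant on $\partial\Omega$, and the free boundary condition couples $\nabla u$ with the mean curvature. The usual moving plane and rearrangement arguments then fail. Serrin-type problems for Robin torsion have been studied under additional hypotheses in \cite{GM}, and in the plane in \cite{LY}.

The most flexible method available is reflection. It was developed by Lopes \cite{Lo} and Mari\c s \cite{Ma} for systems; see Hutchings \cite{Hu} for soap bubbles. Mari\c s showed that a $C^1$ global minimizer of a Euclidean invariant functional under $k$ integral constraints is symmetric about an affine subspace of dimension $k-1$. A reflected competitor is far from the original function, so global minimality is essential in this method.

There are also symmetry results under a bound on the Morse index, such as those of Pacella-Weth \cite{PW}. They rest on the maximum principle and on convexity properties of the nonlinearity.

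We will obtain the conclusion of Mari\c s from the second variation alone, with free discontinuities allowed.

\subsection{Formulation of the problem}
Let $u\in SBV(\R^n;\R^N)$ have compact support, $u\not\equiv0$. Denote by $\nabla u$ its approximate gradient, by $J_u$ its jump set, by $\nu$ the normal to $J_u$ and by $u^\pm$ the traces; see \cite{AFP}. For $p\ge1$ set
\begin{equation}\label{E}
E(u)=\int_{\R^n}\big(a(u)|\nabla u|^p+W(u)\big)\,dx+\int_{J_u}\Theta(u^+,u^-)\,d\Hn .
\end{equation}
We assume only that $a,W,\Theta$ are Borel functions with
\[
a>0,\qquad W(0)=0,\qquad \Theta(\alpha,\beta)=\Theta(\beta,\alpha)>0\quad\text{for }\alpha\ne\beta,
\]
and that each of the three terms in \eqref{E} is absolutely integrable for the given $u$. The shape is the set $\{u\neq0\}$. Since $W$ may be discontinuous, $E$ can contain the volume of the shape, or the volumes of several phases.

For $X\in C_c^\infty(\R^n;\R^n)$ define the first and second domain variations
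\[
\ell(X)=\frac{d}{dt}\Big|_{t=0}E\big(u\circ(\id+tX)^{-1}\big),\qquad
Q(X)=\frac{d^2}{dt^2}\Big|_{t=0}E\big(u\circ(\id+tX)^{-1}\big).
\]
A \emph{deformation} is a smooth family $\Phi_t$ of diffeomorphisms of $\R^n$ with $\Phi_0=\id$. It carries $u$ to $u\circ\Phi_t^{-1}$ and $\Omega$ to $\Phi_t(\Omega)$.

\begin{definition}\label{def}
We call $u$ a \emph{critical point} of $E$ if $\ell\equiv0$. Its \emph{Morse index} $\ind(u)$ is the supremum of the dimensions of the subspaces on which $Q$ is negative definite.

A configuration is \emph{stationary} for an energy under given constraints if the energy changes by $o(t)$ along every deformation preserving the constraints. It is \emph{stable} if, along every such deformation, the change is at least $-o(t^2)$.
\end{definition}

These requirements are weak, because $u$ is merely transported. Every $L^1$-local minimizer is stable. If $u$ minimizes $\J(\cdot,\Omega)$, then solving the state problem again on $\Phi_t(\Omega)$ can only lower the energy. So stationarity or stability of the minimal energy as a function of the domain implies the same property in the sense of Definition \ref{def}.

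\subsection{Main results}
We say that $u$ is \emph{rotationally symmetric about} an affine subspace if it is invariant, up to null sets, under all isometries that fix this subspace pointwise.

\begin{theorem}\label{main}
Let $k\ge1$ and $\max\{p,2\}\le n-k$. If $u$ is a critical point of $E$ with $\ind(u)\le k$, then $u$ is rotationally symmetric about an affine subspace of dimension $k-1$. If $k=1$, then $u$ is radial about a point and $\{u\ne0\}$ is a ball, up to a null set.
\end{theorem}

\begin{corollary}\label{constr}
Let $k\ge1$ and $\max\{p,2\}\le n-k$. Let $g_1,\dots,g_k$ be Borel functions with $g_i(0)=0$ and $g_i(u)\in L^1(\R^n)$. If $u$ is stable for $E$ under the constraints $\int g_i(u)\,dx=\mathrm{const}$, $1\le i\le k$, then the conclusions of Theorem \ref{main} hold.
\end{corollary}

This answers Problem \ref{P1} for \eqref{law} in all dimensions $n\ge3$, whatever the source and the law of heat transfer. It also applies to the model of \cite{BNNT}, in which the body $\{u=1\}$ and its insulation are both unknown.

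\begin{corollary}\label{laws}
Let $n\ge3$. Let $F$ and $\theta$ be Borel functions with $\theta(0)=0$ and $\theta>0$ on $(0,\infty)$. Assume that the integrals below converge absolutely.
\begin{itemize}
\item[(i)] Let $\Omega$ be a bounded Lipschitz open set and let $u\in H^1(\Omega)$ be positive. If $(u,\Omega)$ is stable for \eqref{law} at fixed $|\Omega|$, then $\Omega$ is a ball and $u$ is radial.
\item[(ii)] Let $u\in SBV(\R^n;[0,1])$, $u\not\equiv 0$, have compact support. Suppose that $u$ is stable at fixed $|\{u=1\}|$ for
\[
\int_{\R^n}|\nabla u|^2dx+\int_{J_u}\big(\theta(u^+)+\theta(u^-)\big)\,d\Hn+\Lambda|\{u>0\}|.
\]
Then $u$ is radial and $\{u>0\}$ is a ball, up to a null set. If $n\ge4$ and $u$ is only stable when both $|\{u=1\}|$ and $|\{u>0\}|$ are fixed, then $u$ is rotationally symmetric about a line.
\end{itemize}
\end{corollary}

For global minimizers, the radial symmetry in (ii) is \cite[Theorem 2]{BNNT}.

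We return to \eqref{Jm}. Call $(u,\Omega)$ an \emph{admissible pair} if $\Omega$ is a bounded $M$-uniform domain for some $M$, has finite perimeter, and $u$ minimizes $\J(\cdot,\Omega)$ over $H^1(\Omega)$. The only property of uniform domains that we use is the Sobolev extension theorem \cite{Jo}. We do not assume that $u>0$ on the boundary, so part of the body may be left uncoated.

\begin{theorem}\label{insul}
Let $m>0$ and let $(u,\Omega)$ be an admissible pair. The following hold up to null sets.
\begin{itemize}
\item[(i)] If $n\ge4$ and the pair is stable for $\J$ at fixed volume, then $u$ and $\Omega$ are rotationally symmetric about a line.
\item[(ii)] Let $n\ge3$ and let the pair be stable for $\J$ at fixed volume. If $\Omega$ is invariant under a group $\Gamma\subset O(n)$ that fixes no nonzero vector, for instance if $\Omega=-\Omega$, then $\Omega$ is a ball.
\item[(iii)] If $n\ge3$ and the pair is stable for $\J+\Lambda|\Omega|$ without constraint, for some $\Lambda\in\R$, then $\Omega$ is a ball.
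\end{itemize}
\end{theorem}

Our last theorem answers Problem \ref{P2} for convex domains. It needs no stability, and it includes the plane.

\begin{theorem}\label{convex}
Let $n\ge2$, $m>0$, and let $\Omega$ be a bounded convex domain with smooth boundary. If the admissible pair $(u,\Omega)$ is stationary for $\J$ at fixed volume, then $\Omega$ is a ball.
\end{theorem}

\subsection{Some further remarks}
The dimension $k-1$ in Theorem \ref{main} is optimal. Take $E(\chi_\Omega)=\Hn(\partial^*\Omega)-(n-1)|\Omega|$, and let $\Omega$ be a union of $k$ unit balls with disjoint closures and affinely independent centers. This is a critical point of index $k$, and it is not symmetric about any affine subspace of lower dimension.

Corollary \ref{constr} fails for $n=p=2$ and $k=1$. Indeed, $u(x)=(x,1)\chi_{B_1}(x)$ is not radial. Yet it minimizes $\int|\nabla u|^2+\mathscr H^1(J_u)$ among its deformations at fixed area, by the inequality $|A|^2\ge2\det A$ and the isoperimetric inequality.

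For $\J$ at fixed volume our answers are incomplete. We do not know whether the body of revolution in Theorem \ref{insul}(i) must be a ball, or whether (i) holds for $n\le3$. We also leave Problem \ref{P2} open for nonconvex domains.

Theorem \ref{main} is proved by deforming the spheres centered on an axis with M\"obius transformations, and summing the second variations. The potential $W$ drops out of the sum. The gradient and surface terms contribute negatively unless $u$ is symmetric about the axis. In the borderline case $\max\{p,2\}=n-k$, which includes $n=3$, a small radial correction of the fields is needed. A topological argument then finds an axis for which all the test fields are $Q$-orthogonal to a maximal negative subspace.

Several of these ingredients are classical. Summing over conformal fields of a sphere is the device of Lawson-Simons \cite{LS} and Xin \cite{Xi}, and M\"obius fields are used for bubble clusters by Milman-Neeman \cite{MN}. The choice of a center recalls Hersch \cite{He}. Lemma \ref{top} is the argument behind the center transversal theorem \cite{Do,ZV}. The proof of Theorem \ref{convex} uses Weinberger's $P$-function \cite{We}.

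\subsection{Notations}
We write $\omega_n=|B_1|$, $(DX)_{ij}=\partial_jX^i$ and $(v\otimes w)_{ij}=v_iw_j$. Matrices carry the Frobenius norm. The Grassmannian of linear $d$-planes in $\R^n$ is $G(n,d)$, and $P_L$ is the orthogonal projection onto $L$. The forms $\ell$ and $Q$ only see the values of $X$ near the support of $u$, so we apply them to all smooth fields. The symmetric bilinear form associated with $Q$ is $Q(X,Y)$.

\section{Preliminaries on domain variations}

We first treat the gradient term and the surface term together. Introduce the finite measures
\[
\mu=a(u)|\nabla u|^p\,\mathcal L^n+\Theta(u^+,u^-)\,\Hn\llcorner J_u,\qquad e=W(u)\,\mathcal L^n+\mu .
\]
Since $Du\ne0$, we have $\mu\neq0$. Also, $\mu$ vanishes on affine subspaces of codimension at least two. Define $\mu$-a.e.
\[
(q,T)=\Big(p,\ \frac{\nabla u^{\mathsf T}\nabla u}{|\nabla u|^2}\Big)\quad\text{off }J_u,\qquad (q,T)=(1,\ \nu\otimes\nu)\quad\text{on }J_u .
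\]
In both cases $T$ is a symmetric nonnegative $n\times n$ matrix of trace one.

\begin{lemma}\label{var}
With $A=DX$ and $\beta=\tr(TA)$, we have
\begin{align}
\ell(X)&=\int\tr A\,de-\int q\beta\,d\mu,\label{first}\\
Q(X)&=\int\big((\tr A)^2-\tr (A^2)\big)\,de\notag\\
&\quad+\int q\Big[\tr\big(T(AA^{\mathsf T}+2A^2)\big)-2\beta\tr A+(q-2)\beta^2\Big]d\mu.\label{second}
\end{align}
If $u$ is a critical point, and $x$ denotes the identity vector field, then
\begin{equation}\label{virial}
\int qT\,d\mu=\frac1n\Big(\int q\,d\mu\Big)I,\qquad Q(x,X)=-\int q\,(\tr A-q\beta)\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
For an orientation preserving diffeomorphism $\Phi$, the tangential Jacobian on $J_u$ is $\det D\Phi\,|D\Phi^{-\mathsf T}\nu|$. Hence the area formula gives
\[
E(u\circ\Phi^{-1})=\int W(u)\det D\Phi\,dx+\int\det D\Phi\,\big[\tr(T\,D\Phi^{-1}D\Phi^{-\mathsf T})\big]^{q/2}d\mu .
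\]
In particular, the energy is smooth along finite dimensional smooth families of diffeomorphisms. For $\Phi=\id+tX$ we have, uniformly,
\begin{align*}
\det D\Phi&=1+t\tr A+\tfrac{t^2}2\big((\tr A)^2-\tr (A^2)\big)+O(t^3),\\
\tr(T\,D\Phi^{-1}D\Phi^{-\mathsf T})&=1-2t\beta+t^2\tr\big(T(AA^{\mathsf T}+2A^2)\big)+O(t^3).
\end{align*}
This yields \eqref{first} and \eqref{second}.

If $\ell$ vanishes on linear fields, then $\int qT\,d\mu=e(\R^n)I$. Taking the trace gives the first identity in \eqref{virial}. Polarizing \eqref{second} against the matrix $I$ gives
\begin{align*}
Q(x,X)&=(n-1)\int\tr A\,de+\int q\big[(q+1-n)\beta-\tr A\big]d\mu\\
&=(n-1)\ell(X)-\int q(\tr A-q\beta)\,d\mu,
\end{align*}
which is the second identity.
\end{proof}

We use \eqref{first} and \eqref{second} to define $\ell$ and $Q$ also for Lipschitz fields that are smooth outside an affine subspace of codimension at least two. The derivatives of the mollifications of such a field converge boundedly and $|e|+\mu$ almost everywhere. So $\ell$ and $Q$ pass to the limit, and \eqref{virial} remains valid for these fields.

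Next we record the multiplier rule. We write $\delta$ and $\delta^2$ for the first and second derivatives at $t=0$ along $\id+tX$.

\begin{lemma}\label{lagr}
Let $\mathcal F,G_1,\dots,G_k$ be functions of a diffeomorphism. Suppose that they are smooth along finite dimensional smooth families, and that $\delta G_1,\dots,\delta G_k$ are linearly independent. If $\id$ is stationary for $\mathcal F$ under the constraints $G_i=\mathrm{const}$, then there are $\lambda_i\in\R$ such that $\widetilde{\mathcal F}=\mathcal F+\sum_i\lambda_iG_i$ satisfies $\delta\widetilde{\mathcal F}\equiv0$. If $\id$ is stable, then it is stationary, and moreover $\delta^2\widetilde{\mathcal F}(X)\ge0$ whenever $\delta G_i(X)=0$ for all $i$.
\end{lemma}

\begin{proof}
Choose $Y_j$ with $\delta G_i(Y_j)=\delta_{ij}$, and let $\delta G_i(X)=0$ for all $i$. The implicit function theorem gives smooth functions $\sigma_j(t)=O(t^2)$ such that $\Phi_t=\id+tX+\sum_j\sigma_j(t)Y_j$ preserves the constraints. Either hypothesis implies $\delta\mathcal F(X)=0$, so the multipliers exist. Since $\delta\widetilde{\mathcal F}\equiv0$,
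\[
\mathcal F(\Phi_t)-\mathcal F(\id)=\widetilde{\mathcal F}(\Phi_t)-\widetilde{\mathcal F}(\id)=\tfrac{t^2}{2}\,\delta^2\widetilde{\mathcal F}(X)+o(t^2),
\]
and the last claim follows.
\end{proof}

The following lemma will select the axis.

\begin{lemma}\label{top}
Let $d=n-k+1$ and $\mathcal B=\{(L,z):L\in G(n,d),\ z\in L,\ |z|\le R\}$. Let $\xi_1,\dots,\xi_k:\mathcal B\to\R^n$ be continuous, with $\xi_i(L,z)\in L$. If $\xi_1(L,z)\cdot z<0$ whenever $|z|=R$, then $\xi_1,\dots,\xi_k$ have a common zero.
\end{lemma}

\begin{proof}
The set $\mathcal B$ is a compact manifold with boundary, of dimension $d(n-d)+d=kd$. The map $\xi=(\xi_1,\dots,\xi_k)$ is a section of the vector bundle with fiber $L^{k}$, which has rank $kd$. Compare it with
\[
\eta(L,z)=(-z,\,P_Le_1,\dots,P_Le_{k-1}),
\]
where $e_1,\dots,e_n$ is the standard basis. The only zero of $\eta$ is $(L_0,0)$, with $L_0=\{e_1,\dots,e_{k-1}\}^\perp$. If $L$ is the graph of a linear map $S:L_0\to L_0^\perp$, then $P_Le_i=S^{\mathsf T}e_i+O(|S|^2)$. So this zero is transversal.

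The linear homotopy from $\eta$ to $\xi$ has no zero on $\partial\mathcal B$, because its first component has negative scalar product with $z$ there. Hence the intersection number of $\xi$ with the zero section is $1$ modulo $2$, and $\xi$ vanishes somewhere.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $d\ge3$, $L\in G(n,d)$ and $z\in L$. We call $z+L^\perp$ the \emph{axis}. Outside the axis set
\[
y=P_Lx-z,\qquad \omega=\frac y{|y|},\qquad \Pi=P_L-\omega\otimes\omega .
\]
Thus $\Pi$ projects onto the tangent space of the $(d-1)$-sphere through $x$ centered on the axis. Define
\[
\rho=T\omega\cdot\omega,\qquad s=\tr(T\Pi).
\]
Then $\rho,s\ge0$ and $\rho+s\le1$. The quantity $s$ measures the failure of symmetry.

\begin{lemma}\label{sym}
If $s=0$ $\mu$-a.e., then $u$ is rotationally symmetric about $z+L^\perp$.
\end{lemma}

\begin{proof}
Since $a$ and $\Theta$ are positive, $\nabla u\,\Pi=0$ a.e.\ in $\R^n$ and $\Pi\nu=0$ $\Hn$-a.e.\ on $J_u$. Let $S$ be a skew-symmetric map of $L$. The field $K=Sy$ is divergence free and satisfies $\Pi K=K$. As $u\in SBV$, the distributional derivative of $u$ along $K$ vanishes. So $u$ is invariant under the flow of $K$. These flows generate $SO(L)$, which is transitive on the spheres of $L$.
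\end{proof}

For $\tau\ge0$, $\kappa=1+\tau$ and $v\in L$, consider the Lipschitz field
\begin{equation}\label{Z}
Z_v(x)=|y|\,v-\kappa\,(v\cdot\omega)\,y .
\end{equation}
It is linear in $v$ and smooth off the axis. For $\tau=0$ it equals $|y|\Pi v$, a conformal field on each of the spheres above. Differentiation gives
\begin{equation}\label{DZ}
DZ_v=-(v\cdot\omega)\big(\tau\,\omega\otimes\omega+\kappa\Pi\big)+\Pi v\otimes\omega-\kappa\,\omega\otimes\Pi v .
\end{equation}
The heart of the proof is the following identity, in which $W$ does not appear.

\begin{proposition}\label{trace}
Let $u$ be a critical point of $E$, and let $v_1,\dots,v_d$ be an orthonormal basis of $L$. Then
\begin{equation}\label{traceid}
\begin{split}
\sum_{i=1}^dQ(Z_{v_i})=\int q\Big[&\tau^2\rho+\big(1-(d-2)\kappa^2\big)s\\
&+(q-2)\big((\tau\rho+\kappa s)^2+\tau^2|\Pi T\omega|^2\big)\Big]d\mu .
\end{split}
\end{equation}
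If $\max\{p,2\}\le d-1$, then
\begin{equation}\label{traceineq}
\sum_{i=1}^dQ(Z_{v_i})\le2\tau\int q\,(d\tau-s)\,d\mu .
\end{equation}
\end{proposition}

\begin{proof}
The integrands in \eqref{second} are quadratic forms in $v$. Their traces may therefore be computed, at each point, in an orthonormal basis $\omega,w_1,\dots,w_j$ of $L$, where $j=d-1$. By \eqref{DZ} the corresponding matrices are
\[
A_0=-(\tau\,\omega\otimes\omega+\kappa\Pi),\qquad A_i=w_i\otimes\omega-\kappa\,\omega\otimes w_i\quad(1\le i\le j).
\]
With $\beta_i=\tr(TA_i)$, the first one satisfies
\[
\tr A_0=-(\tau+\kappa j),\qquad \beta_0=-(\tau\rho+\kappa s),\qquad A_0^2=A_0A_0^{\mathsf T}=\tau^2\omega\otimes\omega+\kappa^2\Pi .
\]
For $i\ge1$ we have $\tr A_i=0$, $\beta_i=-\tau\,T\omega\cdot w_i$ and
\[
A_i^2=-\kappa(w_i\otimes w_i+\omega\otimes\omega),\qquad A_iA_i^{\mathsf T}=w_i\otimes w_i+\kappa^2\omega\otimes\omega .
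\]
Summing over $0\le i\le j$, and using $\kappa=1+\tau$, we find
\begin{align*}
\sum\big((\tr A_i)^2-\tr (A_i^2)\big)&=(\tau+\kappa j)^2-\tau^2-\kappa^2j+2\kappa j=\kappa^2jd,\\
\sum\tr\big(T(A_iA_i^{\mathsf T}+2A_i^2)\big)&=3(\tau^2\rho+\kappa^2s)+s+\kappa^2j\rho-2\kappa(s+j\rho),\\
-2\sum\beta_i\tr A_i&=-2(\tau\rho+\kappa s)(\tau+\kappa j),\\
\sum\beta_i^2&=(\tau\rho+\kappa s)^2+\tau^2|\Pi T\omega|^2 .
\end{align*}
The first sum is a constant. The equation $\ell(y)=0$ reads $d\,e(\R^n)=\int q(\rho+s)\,d\mu$. So the first integral in \eqref{second} contributes $\kappa^2j\int q(\rho+s)\,d\mu$.

Add this to the contributions of the second and third sums. The coefficient of $q\rho$ is
\[
\kappa^2j+3\tau^2+\kappa^2j-2\kappa j-2\tau^2-2\tau\kappa j=\tau^2,
\]
and the coefficient of $qs$ is
\[
\kappa^2j+3\kappa^2+1-2\kappa-2\kappa\tau-2\kappa^2j=1-(d-2)\kappa^2 .
\]
This proves \eqref{traceid}.

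Now suppose that $\max\{p,2\}\le d-1$, so that $(q-2)_+\le d-3$. By the Cauchy-Schwarz inequality and $\rho+s\le1$, we have $(\tau\rho+\kappa s)^2\le\tau^2+\kappa^2s$. Also $|\Pi T\omega|\le1$. Hence the bracket in \eqref{traceid} is at most
\[
(2d-5)\tau^2+(1-\kappa^2)s\le2d\tau^2-2\tau s,
\]
which gives \eqref{traceineq}.
\end{proof}

The next lemma rules out holes in the radial case.

\begin{lemma}\label{ball}
If $u$ is a critical point of $E$ which is radial about the origin, then $\{u\neq0\}$ is a ball, up to a null set.
\end{lemma}

\begin{proof}
In this case $T=x\otimes x/|x|^2$ $\mu$-a.e. For $\phi\in C_c^\infty(0,\infty)$ put
\[
g(r)=r^{-n}\int_0^r\phi(t)t^{n-1}dt,\qquad X=g(|x|)\,x.
\]
Then $\dv X=\phi(|x|)$ and $\tr(TDX)=\phi(|x|)-(n-1)g(|x|)$. Since $q=1$ on $J_u$, we have $e-q\mu=\sigma(|x|)\mathcal L^n$, where $\sigma=W(u)+(1-p)a(u)|\nabla u|^p$. Thus $\ell(X)=0$ becomes
\[
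\int\phi(|x|)\sigma(|x|)\,dx+(n-1)\int q\,g(|x|)\,d\mu=0 .
\]
By Fubini's theorem, for a.e.\ $t>0$,
\[
n\omega_n\,\sigma(t)=-(n-1)\int_{\{|x|>t\}}q\,|x|^{-n}\,d\mu .
\]
Now $\sigma=0$ a.e.\ on $\{u=0\}$. So for almost every radius $t$ at which $u$ vanishes, we get $\mu(\{|x|>t\})=0$. For such $t$, the function $u$ is constant on $\{|x|>t\}$, and hence zero there. Therefore $u\neq0$ a.e.\ in the smallest centered ball containing its support.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $d=n-k+1$. Then $d\ge3$ and $q\le d-1\le n-1$.

\smallskip
\noindent\emph{Step 1: the negative directions.}
By \eqref{virial}, $Q(x)=-\int q(n-q)\,d\mu<0$. Let $\mathcal N$ be a space of smooth fields that contains $x$, on which $Q$ is negative definite, and that is maximal with these properties. Since $\dim\mathcal N\le k$, it is spanned by fields $X_1=x,X_2,\dots,X_k$, some of which may be zero. By maximality,
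\begin{equation}\label{perp}
Q(X_i,Z)=0\ \text{ for }1\le i\le k\quad\Longrightarrow\quad Q(Z)\ge0
\end{equation}
for smooth $Z$. The implication also holds for the fields \eqref{Z}. To see this, mollify $Z$ and subtract its $Q$-orthogonal projection onto $\mathcal N$, which tends to zero.

\smallskip
\noindent\emph{Step 2: choice of the axis.}
Fix $\tau\in(0,1)$. For each $(L,z)$ define $\xi_i(L,z)\in L$ by
\[
\xi_i(L,z)\cdot v=Q(X_i,Z_v),\qquad v\in L .
\]
The matrices \eqref{DZ} are bounded, and they depend continuously on $(L,z,v)$ off the axis. By dominated convergence, each $\xi_i$ is continuous.

Take $v=z/|z|$ and let $|z|\to\infty$. Then $\omega+v\to0$, uniformly in $L$ and on the support of $u$. So $A=DZ_v=\tau\,\omega\otimes\omega+\kappa\Pi+o(1)$. Since $\tau\rho+\kappa s\le\kappa$ and $q\le d-1$,
\[
\tr A-q\tr(TA)=\tau+\kappa(d-1)-q(\tau\rho+\kappa s)+o(1)\ge\tau+o(1).
\]
By \eqref{virial}, it follows that $\xi_1(L,z)\cdot z<0$ when $|z|$ is large enough.

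Lemma \ref{top} now gives $(L_\tau,z_\tau)$ at which all the $\xi_i$ vanish. For this axis, \eqref{perp} shows that $Q(Z_v)\ge0$ for every $v\in L_\tau$. Let $s_\tau$ be the corresponding function $s$. From \eqref{traceineq} we obtain
\begin{equation}\label{small}
\int q\,s_\tau\,d\mu\le d\,\tau\int q\,d\mu .
\end{equation}

\smallskip
\noindent\emph{Step 3: the limit $\tau\to0$.}
We claim that $z_\tau$ stays bounded. Otherwise, along a subsequence, the projections $\Pi$ converge uniformly on the support of $u$ to a constant projection of rank $d-1$. The first identity in \eqref{virial} then gives
\[
\int q\,s_\tau\,d\mu\longrightarrow\frac{d-1}n\int q\,d\mu>0,
\]
which contradicts \eqref{small}.

We may thus assume that $(L_\tau,z_\tau)\to(L,z)$. Then $s_\tau\to s$ off the $\mu$-null set $z+L^\perp$. By \eqref{small} and Fatou's lemma, $s=0$ $\mu$-a.e. By Lemma \ref{sym}, $u$ is rotationally symmetric about $z+L^\perp$, which has dimension $n-d=k-1$. When $k=1$, Lemma \ref{ball} completes the proof.
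\end{proof}

\begin{proof}[Proof of Corollary \ref{constr}]
The constraints are $G_i(\Phi)=\int g_i(u)\det D\Phi\,dx$, and $\delta G_i(X)=\int g_i(u)\dv X\,dx$. After discarding redundant constraints, we may assume that the functions $g_i(u)$ are linearly independent. So are the forms $\delta G_i$, because a compactly supported function with zero distributional gradient vanishes.

By Lemma \ref{lagr}, $u$ is a critical point of the energy \eqref{E} with potential $W+\sum_i\lambda_ig_i$. The second variation of this energy is nonnegative on a subspace of codimension at most $k$. So its index is at most $k$, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{laws}]
Take $p=2$ and $\Theta(\alpha,\beta)=\theta(|\alpha|)+\theta(|\beta|)$. For (i), apply Corollary \ref{constr} to $u\chi_\Omega$, with $a=\frac12$, $W=-F\chi_{(0,\infty)}$ and $g_1=\chi_{(0,\infty)}$. A Lipschitz open set that agrees a.e.\ with a ball is that ball. For (ii), take $a=1$, $W=\Lambda\chi_{(0,\infty)}$ and $g_1=\chi_{\{1\}}$. For the last assertion add $g_2=\chi_{(0,\infty)}$.
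\end{proof}

\section{Stable shapes of $\mathcal J_m$}\label{sec4}

Let $(u,\Omega)$ be an admissible pair. Comparison with $|u|$ shows that $u\ge0$. Since $-\Delta u=1$, we have $u>0$ in $\Omega$. Set
\[
c=\frac1m\int_{\partial^*\Omega}u\,d\Hn .
\]
Then $c>0$, since otherwise adding a small positive constant to $u$ would lower $\J$.

The minimizer is unique. Indeed, by convexity two minimizers have the same gradient, so they differ by a constant. Moreover, $t\mapsto\J(u+t,\Omega)$ is strictly convex for $t\ge0$.

By \cite{Jo}, $u$ extends to a function in $H^1(\R^n)$, and its trace on $\partial^*\Omega$ is integrable because the energy is finite. By \cite[Theorem 3.84]{AFP}, $\bar u=u\chi_\Omega$ belongs to $SBV(\R^n)$. Its jump set is $\partial^*\Omega\cap\{u>0\}$, up to an $\Hn$-null set, and its outer trace is zero.

For a diffeomorphism $\Phi$ put
\[
V(\Phi)=|\Phi(\Omega)|,\qquad b(\Phi)=\int_{\Phi(\partial^*\Omega)}u\circ\Phi^{-1}\,d\Hn .
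\]
Given $\Lambda\in\R$, let $E_\Lambda$ be the energy \eqref{E} with
\[
p=2,\qquad a=\tfrac12,\qquad W(t)=\Lambda\chi_{\{t\ne0\}}-t,\qquad\Theta(\alpha,\beta)=c(|\alpha|+|\beta|).
\]
Completing the square, we obtain
\begin{equation}\label{local}
\J\big(u\circ\Phi^{-1},\Phi(\Omega)\big)+\Lambda V(\Phi)=E_\Lambda(\bar u\circ\Phi^{-1})+\frac{(b(\Phi)-mc)^2}{2m}-\frac{mc^2}2 .
\end{equation}
Since $b(\id)=mc$, the left side has first variation $\ell$ and second variation $Q+\frac1m(\delta b)^2$. Here $\ell$ and $Q$ are the variations of $E_\Lambda$ at $\bar u$.

By Lemma \ref{lagr}, if the pair is stationary at fixed volume, then $\bar u$ is a critical point of $E_\Lambda$ for some $\Lambda$. If the pair is stable at fixed volume, then in addition
\begin{equation}\label{two}
Q(X)\ge0\quad\text{whenever}\quad\delta V(X)=\delta b(X)=0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{insul}]
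(i) By \eqref{two}, $\ind(\bar u)\le2$. Since $n\ge4$, Theorem \ref{main} applies with $k=2$. Finally, $\Omega=\{\bar u\neq0\}$.

(ii) By uniqueness, $u$ is $\Gamma$-invariant. Consider the fields \eqref{Z} with $L=\R^n$, $z=0$ and any $\tau>0$. Let $Z_v^\epsilon$ be their mollifications with a radial kernel. For $\gamma\in\Gamma$ we have $\gamma Z^\epsilon_v(\gamma^{-1}x)=Z^\epsilon_{\gamma v}(x)$. Hence the linear forms $v\mapsto\delta V(Z_v^\epsilon)$ and $v\mapsto\delta b(Z_v^\epsilon)$ are $\Gamma$-invariant, and so they vanish.

By \eqref{two}, letting $\epsilon\to0$, we get $Q(Z_v)\ge0$ for every $v\in\R^n$. Then \eqref{traceineq} gives $\int qs\,d\mu\le n\tau\int q\,d\mu$. As $\tau>0$ is arbitrary, $s=0$ $\mu$-a.e. Lemmas \ref{sym} and \ref{ball} show that $\Omega$ is a ball.

(iii) By \eqref{local}, $\bar u$ is a critical point of $E_\Lambda$, and $Q\ge0$ on the kernel of $\delta b$. Thus $\ind(\bar u)\le1$, and Theorem \ref{main} applies with $k=1$.
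\end{proof}

\section{Convex stationary shapes}

In this section $\Omega$ is smooth and convex, and the admissible pair $(u,\Omega)$ is stationary at fixed volume. We keep the constants $c$ and $\Lambda$ of Section \ref{sec4}; the discussion leading to them holds for all $n\ge2$. Let $\nu$ be the outer normal. Let $\mathrm{II}\ge0$ be the second fundamental form of $\partial\Omega$, and $H=\tr\mathrm{II}$. The gradient and Laplacian of $\partial\Omega$ are denoted by $\nabla_\partial$ and $\Delta_\partial$.

We first show that the heat flux is constant, even if $u$ vanishes on part of the boundary.

\begin{lemma}\label{over}
We have $u\in C^\infty(\overline\Omega)$ and
\begin{equation}\label{system}
\begin{cases}
-\Delta u=1&\text{in }\Omega,\\
u_\nu=-c&\text{on }\partial\Omega,\\
\Lambda=\frac12c^2-\frac12|\nabla_\partial u|^2+u-cHu&\text{on }\partial\Omega .
\end{cases}
\end{equation}
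\end{lemma}

\begin{proof}
Minimality of $u$ gives, for all $w\in H^1(\Omega)$,
\[
\int_\Omega\nabla u\cdot\nabla(w-u)\,dx+c\int_{\partial\Omega}(|w|-|u|)\,d\Hn\ge\int_\Omega(w-u)\,dx .
\]
This is the weak form of $-\Delta u=1$ with $-u_\nu\in c\,\mathrm{sign}(u)$. On a smooth bounded domain, solutions of $-\Delta u+u=f\in L^2$ with $-u_\nu$ in a maximal monotone graph of $u$ belong to $H^2$; see \cite[Chapter I]{Br}. Hence $u\in H^2(\Omega)$, $u_\nu\in H^{1/2}(\partial\Omega)$, and $u_\nu=-c$ a.e.\ on $\partial\Omega\cap\{u>0\}$.

The tensor $\mathcal S=(\frac12|\nabla u|^2-u+\Lambda)I-\nabla u\otimes\nabla u$ lies in $W^{1,1}(\Omega)$ and is divergence free. For a smooth field $X$ that equals $\zeta\nu$ on $\partial\Omega$, formula \eqref{first} gives
\[
0=\ell(X)=\int_{\partial\Omega}\big(\mathcal S\nu\cdot\nu+cHu\big)\zeta\,d\Hn .
\]
Therefore
\begin{equation}\label{bern}
\Lambda=\tfrac12u_\nu^2-\tfrac12|\nabla_\partial u|^2+u-cHu\quad\text{a.e.\ on }\partial\Omega .
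\end{equation}
On $\partial\Omega\cap\{u=0\}$ we have $\nabla_\partial u=0$ a.e., and so $u_\nu^2=2\Lambda$ there. Thus $u_\nu$ takes at most three values on $\partial\Omega$.

An integer valued $H^{1/2}$ function on a connected manifold is constant \cite[Appendix B]{BBM}. Composing with a Lipschitz function, we see that the same is true for a function with finitely many values. Since $c>0$, the set $\partial\Omega\cap\{u>0\}$ has positive measure. Hence $u_\nu\equiv-c$. Regularity for the Neumann problem gives $u\in C^\infty(\overline\Omega)$, and \eqref{bern} becomes the last line of \eqref{system}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
Let $P=\frac12|\nabla u|^2+\frac un$, so that
\[
\Delta P=|D^2u|^2-\frac1n=\Big|D^2u+\frac In\Big|^2 .
\]
The equation $\ell(x)=0$, and the equation for $u$ tested with $u$, give
\begin{gather*}
\frac{n-2}2\int_\Omega|\nabla u|^2-n\int_\Omega u+n\Lambda|\Omega|+(n-1)c\int_{\partial\Omega}u=0,\\
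\int_\Omega|\nabla u|^2+c\int_{\partial\Omega}u=\int_\Omega u .
\end{gather*}
Eliminating the boundary integral, we obtain
\begin{equation}\label{poh}
\int_\Omega(P-\Lambda)\,dx=0 .
\end{equation}

Put $h=cH-\frac{n-1}n$. By \eqref{system},
\begin{equation}\label{Pb}
P-\Lambda=|\nabla_\partial u|^2+hu\quad\text{on }\partial\Omega .
\end{equation}
Differentiating $u_\nu=-c$ along the boundary gives $D^2u(\nabla_\partial u,\nu)=-\mathrm{II}(\nabla_\partial u,\nabla_\partial u)$. From $\Delta u=\Delta_\partial u+Hu_\nu+u_{\nu\nu}$ we get $u_{\nu\nu}=cH-1-\Delta_\partial u$. Consequently,
\begin{equation}\label{Pn}
P_\nu=D^2u(\nabla_\partial u,\nu)-c\,u_{\nu\nu}-\frac cn=-\mathrm{II}(\nabla_\partial u,\nabla_\partial u)+c\,\Delta_\partial u-ch .
\end{equation}

Now apply Green's formula to $u$ and $P-\Lambda$. By \eqref{poh}, \eqref{Pb} and \eqref{Pn},
\begin{align*}
\int_\Omega u\,\Delta P\,dx&=\int_{\partial\Omega}\big(uP_\nu+c(P-\Lambda)\big)\,d\Hn\\
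&=\int_{\partial\Omega}\Big(-u\,\mathrm{II}(\nabla_\partial u,\nabla_\partial u)+c\big(u\,\Delta_\partial u+|\nabla_\partial u|^2\big)\Big)\,d\Hn .
\end{align*}
The last term integrates to zero, and we arrive at
\[
\int_\Omega u\,\Big|D^2u+\frac In\Big|^2dx+\int_{\partial\Omega}u\,\mathrm{II}(\nabla_\partial u,\nabla_\partial u)\,d\Hn=0 .
\]
Both terms are nonnegative, and $u>0$ in $\Omega$. Hence $u=C-|x-x_0|^2/(2n)$ for some $C$ and $x_0$.

The condition $u_\nu=-c$ now reads $(x-x_0)\cdot\nu=nc$ on $\partial\Omega$. In particular $x_0\notin\partial\Omega$. At the points of $\partial\Omega$ nearest to and farthest from $x_0$, the vector $x-x_0$ is normal to $\partial\Omega$. Both distances therefore equal $nc$, and $\Omega=B_{nc}(x_0)$.
\end{proof}

\end{document}
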